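\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[The optimal rate in the hydrodynamic limit]{The optimal rate in the hydrodynamic limit of the Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in the hydrodynamic limit of the Kawasaki dynamics with continuous spins. In one dimension the mean squared $H^{-1}$ error is of order $N^{-1}$, which improves the bound $N^{-2/3}$ of Dizdar, Menz, Otto and Wu. The estimate is uniform in time and needs no entropy assumption on the initial law. For bounded profiles the rate is $N^{-2}\log N$ in dimension two and $N^{-2}$ in higher dimensions. All these rates are optimal. We also obtain the non-equilibrium fluctuation limit, with a rate, in dimensions $d\le 3$. The proof combines the two-scale approach with the relative entropy method on a mesoscopic scale that changes in time.
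\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large lattice system with a conserved quantity has two natural scaling limits. To leading order its density follows a deterministic equation, the hydrodynamic limit. The deviations from this equation should be Gaussian, which is the fluctuation limit. A sharp error bound in the first limit has to reach the scale of the second.

We study this question for the Kawasaki dynamics of real-valued spins with a possibly non-convex single-site potential. Its convergence to a nonlinear heat equation goes back to Fritz~\cite{Fri} and to Guo, Papanicolaou and Varadhan~\cite{GPV}. Yau~\cite{Yau} gave another proof, which tracks the entropy relative to a local Gibbs state. The two-scale approach of Grunewald, Otto, Villani and Westdickenberg~\cite{GOVW} opened the way to explicit errors. Building on it, Dizdar, Menz, Otto and Wu~\cite{DMOW} bounded the mean squared $H^{-1}$ error in one dimension by $N^{-2/3}$. Their constant grows linearly with the time horizon and with the initial entropy per site. To our knowledge this is the best earlier bound in that norm. Menegaki and Mouhot~\cite{MM} announced the rate $N^{-1/8}$, uniformly in time, for a time-averaged Wasserstein distance to the local Gibbs state, with smooth profiles and a larger class of potentials. For rates in the related interface models with uniformly convex potential, see Armstrong and Dario~\cite{AD}.

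In this article we prove the rate $N^{-1}$ and show that it cannot be improved. The dependence on the time horizon and the entropy hypothesis both disappear, so deterministic initial configurations are allowed. The same proof gives the optimal rate in every dimension.

The exponent $2/3$ in~\cite{DMOW} balances two errors of a fixed coarse-graining into $M$ cells: the noise costs $M/N$, and the lack of equilibrium inside the cells costs $1/M^2$. We let the cells grow with time, and we measure the lack of equilibrium against Yau's local Gibbs state. The $H^{-1}$ distance dissipates relative entropy, the relative entropy dissipates Fisher information, and a time-weighted sum of the two closes the estimate. The $H^{-1}$ computation is that of~\cite{GOVW,DMOW}. That it leads to local Gibbs behavior was observed by Fathi~\cite{Fa}. The order of our entropy bound is the one that Jara and Menezes~\cite{JM} found for exclusion-type systems, and Proposition~\ref{p_BG} is an analogue of their main lemma. The static estimates come from integration by parts with the Stein kernel~\cite{Ste}, in the spirit of~\cite{Cha}. They use neither a local limit theorem nor a logarithmic Sobolev inequality (LSI) for canonical ensembles.

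A second aim, proposed in~\cite{DMOW}, is a quantitative fluctuation limit. Out of equilibrium, the qualitative limit for this model was proved in one dimension by Chang and Yau~\cite{CY}. In dimensions $d\le3$ it is known for certain exclusion processes, by~\cite{JM} and by the recent work of Landim and Sethuraman~\cite{LS}. We prove it for the Kawasaki dynamics in $d\le 3$, for finite-dimensional distributions and with an explicit error. Remark~\ref{r_open} lists what we leave open.

\section*{Notations and conventions}

\begin{itemize}
\item The lattice is $(\mathbb Z/N\mathbb Z)^d$ with $N\ge3$. It has $n=N^d$ sites.
\item The constants $0<c,C<\infty$ depend only on $d$ and on $C_\psi$ in~\eqref{e_psi}, unless we say otherwise. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.
\item $x\cdot y$ and $|x|$ are Euclidean. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. Scalar functions act on vectors componentwise.
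\item A vector $x\in\R^n$ is identified with a step function on the cubes of side $1/N$ in $\T^d=\R^d/\mathbb Z^d$. Thus $|x|_{L^2}^2=|x|^2/n$. The operator $\pi_N$ averages a function over these cubes.
\item $|\zeta|_{H^{\pm1}}^2=\sum_{k\ne0}(2\pi|k|)^{\pm2}|\hat\zeta(k)|^2$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\T^d)$.
\end{itemize}

\section{Setting and main results: The hydrodynamic limit and the fluctuation limit}

As in~\cite{DMOW}, the single-site potential is
\begin{equation}\label{e_psi}
\psi(x)=\tfrac12x^2+ax+\delta\psi(x),\qquad \delta\psi\in C^2(\R),\quad |\delta\psi|+|\delta\psi''|\le C_\psi .
\end{equation}
By interpolation $\delta\psi'$ is bounded as well. Let
\[
(Ax)_i=N^2\sum_{l=1}^d(2x_i-x_{i+e_l}-x_{i-e_l}).
\]
The Kawasaki dynamics is the solution of
\begin{equation}\label{e_sde}
dX_t=-A\psi'(X_t)\,dt+\sqrt{2A}\,dB_t,
\end{equation}
where $B$ is a standard Brownian motion independent of $X_0$. The mean spin is conserved. After translating $\psi$ we may take it to be zero, so the state space is $X_N=\{x\in\R^n:\sum_ix_i=0\}$. The constant $a$ affects neither~\eqref{e_sde} nor~\eqref{e_pde} below, and we set $a=0$.

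Let $p(\lambda)=\log\int e^{\lambda x-\psi(x)}dx$, and let $\varphi$ be the Legendre transform of $p$. The probability measure $\mu_\lambda(dx)=e^{\lambda x-\psi(x)-p(\lambda)}dx$ has a density between $c$ and $C$ with respect to the Gaussian $\mathcal N(\lambda,1)$. The derivatives of $p$ are its cumulants. Hence
\begin{equation}\label{e_p}
|p'(\lambda)-\lambda|\lesssim1,\qquad p''\simeq1,\qquad \varphi'=(p')^{-1},\qquad\varphi''\simeq1,
\end{equation}
and each higher derivative of $\varphi$ is bounded. For $\zeta_0\in L^2(\T^d)$ with mean zero, the macroscopic dynamics $\zeta$ is the unique weak solution of
\begin{equation}\label{e_pde}
\partial_t\zeta=\Delta\varphi'(\zeta),\qquad \zeta(0)=\zeta_0,
\end{equation}
that is, the $H^{-1}$ gradient flow of $\int\varphi(\zeta)$. The rates are
\[
r_N=\frac{\omega}{N^d},\qquad\text{where}\qquad
\omega=\begin{cases}1,&d=1,\\ \log N,&d=2,\\ N^{d-2},&d\ge3.\end{cases}
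\]

\begin{theorem}[Optimal quantitative hydrodynamic limit]\label{t_main}
Assume~\eqref{e_psi} and one of the following.
\begin{itemize}
\item[(a)] $d=1$ and $\zeta_0\in L^2$. In this case let
\[
\varepsilon_N=\frac{1+|\zeta_0|_{L^2}^{2/3}}{N}+\frac{|\zeta_0|_{L^2}^2}{N^2}.
\]
\item[(b)] $d\ge1$ and $\zeta_0\in L^\infty$. In this case let $\varepsilon_N=r_N$, and let the constants depend also on $|\zeta_0|_{L^\infty}$.
\end{itemize}
Then for every initial law on $X_N$ and all $t,T\ge0$,
\begin{align}
\E|X_t-\zeta(t)|_{H^{-1}}^2&\le Ce^{-ct}\,\E|X_0-\zeta_0|_{H^{-1}}^2+C\varepsilon_N,\label{e_main}\\
\E\sup_{t\le T}|X_t-\zeta(t)|_{H^{-1}}^2&\le C\,\E|X_0-\zeta_0|_{H^{-1}}^2+C\varepsilon_N+C\frac{\log(2+T)}{N^d}.\label{e_main_sup}
\end{align}
If $X_0$ is deterministic, then for all $s\ge0$,
\begin{equation}\label{e_main_tail}
\PP\Big(|X_t-\zeta(t)|_{H^{-1}}^2>Ce^{-ct}|X_0-\zeta_0|_{H^{-1}}^2+C\varepsilon_N+\frac{Cs}{N^d}\Big)\le e^{-s}.
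\end{equation}
\end{theorem}

Case (a) contains the main theorem of~\cite{DMOW}. There the error term in~\eqref{e_main} is $CN^{-2/3}(T+C_{\Ent}+|\zeta_0|_{L^2}^2+1)$ for $t\le T$, under the hypothesis that the initial entropy relative to the Gibbs measure is at most $C_{\Ent}N$. (We quote the arXiv version.) Our rate is attained for every potential and every profile.

\begin{proposition}[Optimality]\label{p_lower}
Fix $\zeta_0$ as in Theorem~\ref{t_main}. If $\E|X_0-\zeta_0|_{H^{-1}}^2=O(r_N)$, for instance if $X_0=\pi_N\zeta_0$, then for every $t>0$
\[
\liminf_{N\to\infty}\ r_N^{-1}\,\E|X_t-\zeta(t)|_{H^{-1}}^2>0 .
\]
\end{proposition}

We turn to the fluctuation field $Y_t^N(G)=N^{d/2}\langle X_t-\zeta(t),G\rangle$. For smooth $\zeta_0$ and $G$, let $(G^t_s)_{0\le s\le t}$ solve the backward equation
\[
\partial_sG_s^t+\varphi''(\zeta(s))\Delta G_s^t=0,\qquad G_t^t=G,
\]
and set
\[
\mathcal M_t^N(G)=N^{-d/2}\int_0^t\sqrt{2A}\,\pi_NG_s^t\cdot dB_s .
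\]
These variables are centered, jointly Gaussian and independent of $X_0$. The covariance of $\mathcal M^N_t(G)$ and $\mathcal M^N_{t'}(F)$ is $2\int_0^{t\wedge t'}\langle\nabla G_s^t,\nabla F_s^{t'}\rangle ds+O(N^{-2})$.

\begin{theorem}[Quantitative fluctuation limit]\label{t_fluct}
Let $\zeta_0$ and $G$ be smooth. Put $\ell_N=1$ for $d=1$ and $\ell_N=\log N$ for $d\ge2$. Then for every initial law and all $t\le T$,
\[
\E\big|Y_t^N(G)-Y_0^N(G_0^t)-\mathcal M_t^N(G)\big|\le CN^{d/2}\Big(\E|X_0-\zeta_0|_{H^{-1}}^2+\ell_Nr_N\Big),
\]
where $C$ depends also on $\zeta_0$, $G$ and $T$.
\end{theorem}

Suppose that $d\le3$, that $\E|X_0-\zeta_0|_{H^{-1}}^2=o(N^{-d/2})$, and that the finite-dimensional distributions of $Y_0^N$ converge. It follows that those of $Y^N$ converge to those of the solution of
\[
\partial_tY=\Delta(\varphi''(\zeta)Y)+\sqrt2\,\nabla\cdot\dot{\mathcal W},
\]
where $\dot{\mathcal W}$ is a space-time white noise independent of $Y_0$. For initial data as in Proposition~\ref{p_lower}, the error in Theorem~\ref{t_fluct} is $O(N^{-1/2})$, $O(N^{-1}\log^2N)$ and $O(N^{-1/2}\log N)$ for $d=1,2,3$, respectively.

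\begin{remark}\label{r_open}
The quadratic potential shows two further limits to improvement. For $d=1$, $N$ even, $X_0=\zeta_0=(R(-1)^i)_i$ and $t=N^{-2}$, the first harmonic is damped by $e^{-4}$ in $\E X_t$ and by $e^{-\pi^2}$ in $\zeta(t)$. So the term $|\zeta_0|_{L^2}^2/N^2$ is needed. For $\zeta_0=G=\cos(2\pi\theta_1)$ and $X_0=\pi_N\zeta_0$, the remainder in Theorem~\ref{t_fluct} has mean of order $N^{d/2-2}$. So it does not vanish for $d\ge4$.

We do not know whether the term $|\zeta_0|_{L^2}^{2/3}/N$ in case (a) is needed, whether $\zeta_0\in L^2$ suffices for $d\ge2$, or whether $\ell_N$ can be removed.
\end{remark}

\section{Proof of Theorem~\ref{t_main}: A moving mesoscopic scale}\label{s_approach}

We compare $X_t$ with $\zeta(t)$ through a deterministic lattice profile $z(t)$. The profile comes with a time scale $\tau(t)$, and $\sqrt{\tau(t)}$ is the length on which we expect local equilibrium at time $t$. Theorem~\ref{t_micro} compares $X$ with $z$. Theorem~\ref{t_profile} constructs $(z,\tau)$ and compares $z$ with $\zeta$.

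Negative powers of $A$ are defined to be zero on constants. For $x\in X_N$ we put $\|x\|_{-1}^2=x\cdot A^{-1}x$.

\begin{definition}[Local Gibbs state, entropy and Fisher information]\label{d_gibbs}
For $z\in X_N$ let $\lambda=\varphi'(z)$. Let $\nu=\bigotimes_i\mu_{\lambda_i}=e^{-U}dx$, a probability measure on $\R^n$ with mean $z$. Define
\[
\xi=x-z,\qquad W=\nabla U=\psi'(x)-\lambda,\qquad V=W-\varphi''(z)\xi .
\]
For a probability density $\rho$ on $X_N$ with expectation $\E$, define
\[
H=\int\rho\log\rho+\E U+1+\sup|\psi''|,\qquad u=\nabla\log\rho+W,\qquad D=\E[u\cdot Au].
\]
\end{definition}

Up to a bounded constant, $H$ is the entropy relative to the local Gibbs state. We will see that $H\ge1$.

\begin{definition}[Mesoscopic quantities]
For $0<\tau\le1$ and $b\in\R^n$ let
\begin{gather*}
S=e^{-\tau A},\qquad m=\min\{\tau^{-d/2},N^{d-1}\tau^{-1/2}\},\\
\Theta=\tau\tr(1+\tau A)^{-1},\qquad [b]=\|(1+\tau A)^{-1/2}\diag(b)\|.
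\end{gather*}
\end{definition}

The number $m\ge1$ bounds the number of mesoscopic degrees of freedom. We collect some facts about $A$, proved in Section~\ref{s_aux_A}. The eigenvalues of $A$ are denoted by $\alpha_k$.

\begin{lemma}\label{l_A}
For $x\in X_N$, $b\in\R^n$ and $0<\tau\le1$,
\begin{gather}
\|x\|_{-1}^2\simeq n|x|_{H^{-1}}^2,\qquad \|A^{-1}\|\lesssim1,\qquad\tr A^{-1}\simeq\omega,\label{e_norms}\\
\tr S+\sum_{0<\tau\alpha_k\le1}\Big(1+\log\frac1{\tau\alpha_k}\Big)\lesssim m,\qquad \Theta\lesssim\min\{\omega,\,n\tau,\,N^{d-1}\sqrt\tau\},\label{e_traces}\\
S\le(1+\tau A)^{-1},\qquad A^{-1}(1-S)^2\le A^{-1}(1-S)\le2\tau(1+\tau A)^{-1},\label{e_S}\\
|b|_{L^2}\le[b]\le|b|_{L^\infty},\qquad[b]^2\le\tau^{-1}\Theta\,|b|_{L^2}^2.\label{e_b}
\end{gather}
\end{lemma}

\begin{definition}[Admissible pair]\label{d_adm}
Let $z\in C^1([0,\infty);X_N)$, and let $\tau$ be locally Lipschitz on $[0,\infty)$ with $0<\tau(t)\le\min\{t,1\}$ for $t>0$. Put $f=\dot z+A\varphi'(z)$, and evaluate $S,m,\Theta,[\,\cdot\,]$ at $\tau(t)$. The pair $(z,\tau)$ is $\epsilon$-admissible of size $\K\ge\omega$ if
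\begin{gather}
\dot\tau+\epsilon^{-1}\tau^2[\dot z]^2\le\epsilon\quad\text{a.e.},\label{A1}\\
\|f(t)\|_{-1}\le C_0\,n^{1/2}N^{-2}(t+N^{-2})^{-3/2}\label{A2}
\end{gather}
for a constant $C_0$, and if for all $0\le s<t\le s+1$
\begin{equation}\label{A3}
\int_s^{s+1}\Big((1+|\dot\tau|)m+\tau\Theta|\dot z|_{L^2}^2\Big)\le\K,\qquad\int_s^t\tau^{-1/2}\le\K\,(t-s)^{1/3}.
\end{equation}
\end{definition}

We estimate the dynamics conditioned on an arbitrary event. This turns bounds on expectations into bounds on tails, as in the variational method of~\cite{BD,Leh}.

\begin{convention}\label{c_Q}
Let $X_0$ be deterministic, and let $\Omega$ be an event of positive probability for the Brownian motion $B$. Put $\Q=\PP(\,\cdot\,|\Omega)$ and $h=-\log\PP(\Omega)$. At time $t$, the quantities of Definition~\ref{d_gibbs} refer to $z(t)$ and to the law $\rho_t$ of $X_t$ under $\Q$. We write $\xi_t=X_t-z(t)$ and $\K_0=\|\xi_0\|_{-1}^2+\K$.
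\end{convention}

\begin{theorem}[Comparison of the microscopic dynamics with the lattice profile]\label{t_micro}
There is $\epsilon\in(0,1)$, depending only on $d$ and $C_\psi$, such that every $\epsilon$-admissible pair of size $\K$ satisfies
\begin{align}
\E_\Q\|\xi_t\|_{-1}^2+\tau(t)H(t)&\lesssim e^{-ct}\|\xi_0\|_{-1}^2+\K+h&&(t>0),\label{e_micro1}\\
\int_s^{s+1}(H+\tau D)&\lesssim\K_0+h&&(s\ge0),\label{e_micro2}\\
\E_\Q\big[\|\xi_t\|_{-1}^2-\|\xi_s\|_{-1}^2\big]&\lesssim N^{d-1}(t-s)^{2/9}(\K_0+h)&&(0<t-s\le1).\label{e_micro3}
\end{align}
The implicit constants depend also on $C_0$.
\end{theorem}

\begin{theorem}[Comparison of the lattice profile with the macroscopic dynamics]\label{t_profile}
Let $\epsilon\in(0,1)$. In both cases of Theorem~\ref{t_main} there is an $\epsilon$-admissible pair of size $\K$, with $C_0\lesssim1$, such that
\[
\sup_{t\ge0}|z(t)-\zeta(t)|_{H^{-1}}^2+\frac{\K}{n}\lesssim\varepsilon_N .
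\]
The constants depend also on $\epsilon$. For fixed $\zeta_0$ and $t>0$, the number $\tau(t)$ is bounded below uniformly in $N$.
\end{theorem}

These theorems are proved in Sections~\ref{s_micro} and~\ref{s_profile}. The main result follows from them.

\begin{proof}[Proof of Theorem~\ref{t_main}]
The right-hand sides of~\eqref{e_main} and~\eqref{e_main_sup} are affine in the initial error. By conditioning on $X_0$ we may therefore assume that $X_0$ is deterministic. Take $\epsilon$ from Theorem~\ref{t_micro} and $(z,\tau)$ from Theorem~\ref{t_profile}. By~\eqref{e_norms} and~\eqref{e_micro1},
\[
\E_\Q|X_t-\zeta(t)|_{H^{-1}}^2\lesssim e^{-ct}|X_0-\zeta_0|_{H^{-1}}^2+\varepsilon_N+h/n .
\]
The choice $\Q=\PP$ gives~\eqref{e_main}.

Suppose that a random variable $Z$ satisfies $\E_\Q Z\le a+bh$ for all $\Omega$, where $a,b>0$. Choosing $\Omega=\{Z>a+bs\}$ shows that $\PP(Z>a+bs)\le e^{-s}$. This proves~\eqref{e_main_tail}. By a union bound, the maximum of the positive parts of $J$ such variables has expectation at most $a+b(1+\log J)$.

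For~\eqref{e_main_sup} we may take $T$ to be an integer. Let $Z_t=\|\xi_t\|_{-1}^2$, and let $j_0\ge0$ be the least integer with $N^{d-1}2^{-2j_0/9}\le1$. Then $j_0\lesssim\omega\le\K_0$. By~\eqref{e_micro1}, the expected maximum of $Z$ over $2^{-j_0}\mathbb Z\cap[0,T]$ is at most $C(\K_0+\log(2+T))$. By~\eqref{e_micro3}, for $j>j_0$ the expected maximum of the increments $(Z_{(i+1)2^{-j}}-Z_{i2^{-j}})_+$ in $[0,T]$ is at most
\[
C2^{-2(j-j_0)/9}\big(\K_0+j+\log(2+T)\big).
\]
Every dyadic time is reached from the grid $2^{-j_0}\mathbb Z$ by at most one forward step of each length $2^{-j}$, and $Z$ is continuous. Summing over $j$ gives $\E\sup_{t\le T}Z_t\lesssim\K_0+\log(2+T)$, which yields~\eqref{e_main_sup}.
\end{proof}

\section{Proof of Theorem~\ref{t_micro}: Comparison of the microscopic dynamics with the lattice profile}\label{s_micro}

We first describe the idea, for $d=1$ and smooth $\zeta_0$. Let
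\[
\mathcal E=\tfrac12\E[\xi\cdot A^{-1}S\xi]
\]
be the $H^{-1}$ error of the modes above the mesoscopic length. The two-scale computation gives $\dot{\mathcal E}\le-cH+C(m+\tau D)$. Yau's computation gives $\dot H\le-\frac12D+C(m+H)$. Take $\tau=\epsilon t$ for $t\le1$ and consider $\mathcal E+C\tau H$. Each dissipation term absorbs the bad term of the other inequality. What remains is $m\simeq t^{-1/2}$, which is integrable. The weight vanishes at $t=0$, so the initial entropy plays no role.

The rigorous argument uses three static estimates and one lemma on the evolution, all proved in Section~\ref{s_aux}. In the static estimates $z\in X_N$ and $\tau\in(0,1]$ are arbitrary, and $\rho$ has a finite second moment and finite Fisher information. For the first one, finite entropy suffices in place of finite Fisher information.

\begin{lemma}[Quadratic observables]\label{l_quad}
We have $H\ge1$, and there is a coupling of $x\sim\rho$ and $y\sim\nu$ with $\E|x-y|^2\lesssim H$. Let $F(x)=(F_i(x_i))_i$ with $|F_i'|\lesssim1$ and $\int F_i\,d\mu_{\lambda_i}=0$, for instance $F=\xi$ or $F=W$. Then for every matrix $L$,
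\[
\E|LF|^2\lesssim\|L\|_{\HS}^2+\|L\|^2H .
\]
\end{lemma}

\begin{proposition}[Coercivity]\label{p_coercive}
We have $\E[S\xi\cdot u]\ge cH-C(m+\tau D)$.
\end{proposition}

\begin{proposition}[Static Boltzmann--Gibbs estimate]\label{p_BG}
For every $b\in\R^n$,
\[
|\E[b\cdot V]|\lesssim[b]\big(m+H+\sqrt{\tau DH}\big)+|b|_{L^2}\sqrt{\Theta D}.
\]
\end{proposition}

In the rest of this section $\E$ stands for $\E_\Q$.

\begin{lemma}[Evolution of the error and of the entropy]\label{l_evol}
In the setting of Convention~\ref{c_Q}, there is a process $v$ with $\E\int_0^\infty|v|^2dt=2h$ for which the following holds. The function $H$ is locally absolutely continuous on $(0,\infty)$, and $tH(t)\to0$ as $t\to0$. For almost every $t$, the Fisher information of $\rho_t$ is finite and, with $\beta=\sqrt2\,v-A^{-1/2}f$,
\begin{align}
\dot{\mathcal E}&=-\E[S\xi\cdot u]-\tfrac12\dot\tau\,\E[\xi\cdot S\xi]+\E[A^{-1/2}S\xi\cdot\beta],\label{e_dE}\\
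\dot H&=-D+\E[\dot z\cdot V]+\E[A^{1/2}u\cdot\beta].\label{e_dH}
\end{align}
Identity~\eqref{e_dE} also holds with $\tau\equiv0$, that is, with $S=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_micro}]
Put $\bar\beta=(\E|\beta|^2)^{1/2}$ and $\kappa=\epsilon-\dot\tau$. By~\eqref{A1} we have $\kappa\ge0$ and $\tau^2[\dot z]^2\le\epsilon\kappa$. Hence
\begin{equation}\label{e_kappa}
\tau[\dot z]+\tau^2[\dot z]^2\le2\sqrt\epsilon\,(1+\kappa).
\end{equation}

Lemma~\ref{l_quad} gives $\E[\xi\cdot S\xi]\lesssim m+H$. Since $-\dot\tau\le\kappa$, identity~\eqref{e_dE} and Proposition~\ref{p_coercive} yield
\begin{equation}\label{e_step1}
\dot{\mathcal E}\le-c_1H+C_1\big(\tau D+\kappa H+(1+\kappa)m\big)+\sqrt{2\mathcal E}\,\bar\beta .
\end{equation}
Identity~\eqref{e_dH}, Proposition~\ref{p_BG} and Young's inequality give
\[
\dot H\le-\tfrac12D+C\big([\dot z](m+H)+\tau[\dot z]^2H+\Theta|\dot z|_{L^2}^2+\bar\beta^2\big).
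\]
With~\eqref{e_kappa} this implies
\begin{equation}\label{e_step2}
\frac{d}{dt}(\tau H)\le(\epsilon-\kappa)H-\frac{\tau D}2+C_2\sqrt\epsilon(1+\kappa)(m+H)+C_2\tau\big(\Theta|\dot z|_{L^2}^2+\bar\beta^2\big).
\end{equation}
The constants $c_1,C_1,C_2$ depend only on $d$ and $C_\psi$. We fix $\epsilon$ so that $4C_1(\epsilon+C_2\sqrt\epsilon)\le\min\{c_1/2,C_1\}$, and we define
\[
\Psi=\omega+\mathcal E+4C_1\tau H,\qquad \mathsf e=(1+|\dot\tau|)m+\tau\Theta|\dot z|_{L^2}^2 .
\]
Adding $4C_1$ times~\eqref{e_step2} to~\eqref{e_step1} gives
\[
\dot\Psi\le-\tfrac12c_1H-C_1\tau D+C(\mathsf e+\tau\bar\beta^2)+\sqrt{2\Psi}\,\bar\beta .
\]
Lemma~\ref{l_quad} and~\eqref{e_norms} show that $\Psi\lesssim\omega+H$. We also have $\bar\beta\le(2\E|v|^2)^{1/2}+\|f\|_{-1}$ and $\sqrt\Psi\le\Psi/\sqrt\omega$. One more application of Young's inequality leads to
\begin{equation}\label{e_lyap}
\dot\Psi+c(\Psi+H+\tau D)\le\sqrt{2/\omega}\,\|f\|_{-1}\Psi+C\big(\omega+\mathsf e+\tau\|f\|_{-1}^2+\E|v|^2\big).
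\end{equation}
Since $n/N^2\le\omega$, condition~\eqref{A2} implies
\begin{equation}\label{e_f}
\int_0^\infty\|f\|_{-1}\lesssim\sqrt\omega,\quad\int_0^\infty\tau\|f\|_{-1}^2\lesssim\omega,\quad\int_s^t\|f\|_{-1}\lesssim N^{\frac{d-1}2}(t-s)^{\frac14}.
\end{equation}
For the last bound we used $(t+N^{-2})^{-3/2}\le N^{3/2}t^{-3/4}$.

As $t\to0$ we have $\Psi(t)\to\omega+\frac12\|\xi_0\|_{-1}^2$. Gronwall's lemma, with~\eqref{A3} and~\eqref{e_f}, now gives
\[
\Psi(t)\lesssim e^{-ct}\|\xi_0\|_{-1}^2+\K+h .
\]
By~\eqref{e_S} and Lemma~\ref{l_quad},
\[
\E\|\xi\|_{-1}^2=2\mathcal E+\E[\xi\cdot A^{-1}(1-S)\xi]\lesssim\mathcal E+\Theta+\tau H\lesssim\Psi .
\]
This proves~\eqref{e_micro1}. Integrating~\eqref{e_lyap} over $(s,s+1)$ proves~\eqref{e_micro2}.

For~\eqref{e_micro3} let $\theta=(t-s)^{2/9}$, and denote by $S',m',\Theta'$ the mesoscopic quantities at $\tau'=\theta\tau$. By~\eqref{e_S} and Lemma~\ref{l_quad},
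\[
|\E[(1-S')\xi\cdot u]|\lesssim\sqrt D\,(\Theta'+\tau'H)^{1/2}.
\]
We combine this with Proposition~\ref{p_coercive} at $\tau'$ and absorb the term $H$. Using~\eqref{e_traces}, we get
\[
-\E[\xi\cdot u]\lesssim m'+\Theta'/\tau'+\tau'D\lesssim N^{d-1}\theta^{-1/2}\tau^{-1/2}+\theta\tau D .
\]
By~\eqref{A3} and~\eqref{e_micro2}, the integral of the right-hand side over $(s,t)$ is at most $CN^{d-1}\theta(\K_0+h)$. By~\eqref{e_micro1} and~\eqref{e_f},
\[
\int_s^t\E[A^{-1/2}\xi\cdot\beta]\lesssim(\K_0+h)^{1/2}\Big(h^{1/2}(t-s)^{1/2}+N^{\frac{d-1}2}(t-s)^{1/4}\Big),
\]
which obeys the same bound. Now~\eqref{e_micro3} follows from~\eqref{e_dE} with $S=1$.
\end{proof}

\section{Proof of Theorem~\ref{t_profile}: Comparison of the lattice profile with the macroscopic dynamics}\label{s_profile}

We use the standard energy estimates for the gradient flow~\eqref{e_pde}, see~\cite{Bre}:
\begin{equation}\label{e_energy}
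\sup_t|\zeta|_{L^2}^2+\int_0^\infty\Big(|\zeta|_{H^1}^2+|\partial_t\zeta|_{H^{-1}}^2+t|\partial_t\zeta|_{L^2}^2\Big)dt\lesssim|\zeta_0|_{L^2}^2 .
\end{equation}
In case (a) the solution may vary much faster than the diffusive scaling suggests, and $\tau$ has to adapt to it. In case (b) parabolic regularity allows $\tau$ to be linear at small times.

\begin{proof}[Proof of Theorem~\ref{t_profile} in case (a)]
Write $R=|\zeta_0|_{L^2}$.

\emph{The profile.} Let $\theta_i$ be the midpoints of the cells, and let $\chi_i(\theta)=(1-N|\theta-\theta_i|)_+$. Define
\[
\hat z_i(t)=N\langle\zeta(t),\chi_i\rangle,\qquad\check z_i(t)=\zeta(t,\theta_i).
\]
Testing~\eqref{e_pde} with $\chi_i$ gives $\frac d{dt}\hat z=-A\varphi'(\check z)$. Let $z$ solve $\dot z=-A\varphi'(z)$ with $z(0)=\hat z(0)$. Then $f=0$ and $|z(0)|_{L^2}\le R$. Since $\varphi''\simeq1$,
\[
\frac d{dt}\frac12\|z-\hat z\|_{-1}^2=-(z-\hat z)\cdot(\varphi'(z)-\varphi'(\check z))\lesssim|\hat z-\check z|^2\lesssim N^{-1}|\zeta|_{H^1}^2 .
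\]
For $G\in H^1$ we have $\langle\hat z-\zeta,G\rangle=\langle\zeta,\sum_i(\pi_NG)_i\chi_i-G\rangle\lesssim N^{-1}|\zeta|_{L^2}|G|_{H^1}$. With~\eqref{e_norms} and~\eqref{e_energy} we conclude that $|z-\zeta|_{H^{-1}}\lesssim R/N$ at all times.

Let $q=|\dot z|_{L^2}^2$ and $\lambda=\varphi'(z)$. We have
\[
\frac d{dt}\sum_i\varphi(z_i)=-\lambda\cdot A\lambda,\qquad\frac d{dt}\,\lambda\cdot A\lambda=-2\sum_i\varphi''(z_i)\dot z_i^2 .
\]
Also $\sum_i(\varphi(z_i)-\varphi(0))\simeq|z|^2$ on $X_N$. Therefore
\begin{equation}\label{e_q}
\int_0^\infty t\,q(t)\,dt\lesssim R^2 .
\end{equation}

\emph{The scale.} By~\eqref{e_traces} and~\eqref{e_b} there is a constant $\Gamma\ge1$ such that $\epsilon^{-1}\tau^2[\dot z]^2\le\Gamma q\tau^{3/2}$ for every $\tau\in(0,1]$. We define $\tau(t)$ by
\[
\dot\tau=\epsilon(1-\tau)-\Gamma q\tau^{3/2},\qquad\tau(0)=0 .
\]
Then~\eqref{A1} holds, $0<\tau\le\min\{t,1\}$ for $t>0$, and $\tau(t)/t\to\epsilon$ as $t\to0$. The function $y=\tau^{-1/2}=m$ satisfies $2\dot y+\epsilon y^3=\epsilon y+\Gamma q$. We multiply this equation by $t'-s$ and integrate over $t'\in(s,t)$, where $t\le s+1$. With~\eqref{e_q} we find
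\begin{equation}\label{e_y}
2(t-s)y(t)+\epsilon\int_s^t(t'-s)y^3\,dt'\le3\int_s^ty\,dt'+CR^2 .
\end{equation}
Let $J=\int_s^{s+1}(t'-s)y^3dt'$, which is finite. H\"older's inequality gives
\[
\int_s^ty\le J^{1/3}\Big(\int_s^t(t'-s)^{-1/2}dt'\Big)^{2/3}\lesssim J^{1/3}(t-s)^{1/3}.
\]
So~\eqref{e_y} with $t=s+1$ implies $J\lesssim J^{1/3}+R^2$, and hence $J\lesssim1+R^2$. It follows that
\[
\int_s^ty\lesssim(1+R^{2/3})(t-s)^{1/3}.
\]
Returning to~\eqref{e_y}, we also get $\min\{t,1\}\,y(t)\lesssim1+R^2$, which is the lower bound on $\tau(t)$.

Finally, $|\dot\tau|\le2\epsilon-\dot\tau$ gives $\int_s^{s+1}|\dot\tau|y\le2\epsilon\int_s^{s+1}y+2$. Moreover $\tau\Theta q\lesssim\tau^{3/2}q\le1+|\dot\tau|$, and $y\ge1$. Thus~\eqref{A3} holds with $\K\simeq1+R^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_profile} in case (b)]
By the maximum principle, $\zeta$ is a bounded solution of $\partial_t\zeta=\nabla\cdot(\varphi''(\zeta)\nabla\zeta)$ on $(0,\infty)\times\R^d$. The interior De Giorgi--Nash and Schauder estimates~\cite{LSU}, together with parabolic scaling, give
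\begin{equation}\label{e_reg}
|\nabla^j\zeta(t)|_{L^\infty}\lesssim t^{-j/2}\quad(j\le3),\qquad|\partial_t\zeta(t)|_{L^\infty}\lesssim t^{-1}.
\end{equation}
With $t'=t+N^{-2}$ we set
\[
z(t)=\pi_N\zeta(t'),\qquad\tau(t)=\epsilon'\min\{t,1\}.
\]
By Poincar\'e's inequality on the cells and~\eqref{e_energy}, $|z(t)-\zeta(t)|_{H^{-1}}^2\lesssim N^{-2}\le r_N$. By~\eqref{e_b} and~\eqref{e_reg} we have $\tau[\dot z]\le C\epsilon'$. So~\eqref{A1} holds if the constant $\epsilon'$ is small enough. Condition~\eqref{A3} holds with $\K\simeq\omega$, because $\Theta\lesssim\omega$, because of~\eqref{e_energy}, and because
\[
\int_0^1\min\{\tau^{-d/2},N^{d-1}\tau^{-1/2}\}\,d\tau\lesssim\omega .
\]

It remains to check~\eqref{A2}. Let $j_{i,l}$ be the average of $\partial_l\varphi'(\zeta(t'))$ over the face between the cells $i$ and $i+e_l$. Put $\eta_{i,l}=j_{i,l}-N(\lambda_{i+e_l}-\lambda_i)$. The divergence theorem gives $f_i=N\sum_l(\eta_{i,l}-\eta_{i-e_l,l})$, and summation by parts gives $\|f\|_{-1}\le|\eta|$.

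Now $\lambda_i$ is the value of $\varphi'(\bar\zeta)$ at the center of cell $i$, where $\bar\zeta$ is the moving average of $\zeta(t')$ over centered cubes of side $1/N$. By symmetry,
\[
|\nabla^j(\bar\zeta-\zeta)|_{L^\infty}\lesssim N^{-2}|\nabla^{j+2}\zeta|_{L^\infty}\qquad(j=0,1).
\]
By Taylor's formula and~\eqref{e_reg}, both $j_{i,l}$ and the central difference $N(\lambda_{i+e_l}-\lambda_i)$ equal the value of $\partial_l\varphi'(\zeta)$ at the center of the face, up to $O(N^{-2}t'^{-3/2})$. This proves~\eqref{A2}.
\end{proof}

If $\zeta_0$ is smooth, then the derivatives of $\zeta$ are bounded on $[0,T+1]$. The last argument then gives
\begin{equation}\label{e_f_smooth}
\|f(t)\|_{-1}\lesssim n^{1/2}N^{-2}\qquad(t\le T).
\end{equation}

\section{Proof of Proposition~\ref{p_lower} and Theorem~\ref{t_fluct}: Optimality and fluctuations}

In this section the constants may depend on $\zeta_0$, on the times involved and on the test function.

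\begin{proof}[Proof of Proposition~\ref{p_lower}]
First let $X_0$ be deterministic, and take $\Q=\PP$. Theorems~\ref{t_micro} and~\ref{t_profile} give
\[
H(t)\lesssim n|X_0-\zeta_0|_{H^{-1}}^2+\omega .
\]
For $\Lambda\ge1$ let $L=A^{-1/2}\mathbf 1_{\{A>\Lambda\}}$. Couple $X_t$ with $y\sim\nu$ as in Lemma~\ref{l_quad}. The coordinates of $y$ are independent with variances $\simeq1$, so
\[
\sum_{\alpha_k>\Lambda}\frac1{\alpha_k}\lesssim\E|L(y-\E y)|^2\le2\E\|X_t-\E X_t\|_{-1}^2+\frac2\Lambda\E|X_t-y|^2 .
\]
Since $\zeta(t)$ is deterministic, $\E|X_t-\zeta(t)|_{H^{-1}}^2\ge\E|X_t-\E X_t|_{H^{-1}}^2$. Averaging over the initial law, we obtain
\[
r_N^{-1}\,\E|X_t-\zeta(t)|_{H^{-1}}^2\ge\frac c\omega\sum_{\alpha_k>\Lambda}\frac1{\alpha_k}-\frac C\Lambda .
\]
The eigenvalues satisfy $\alpha_k\simeq|k|^2$ for $k\in\mathbb Z^d\cap(-N/2,N/2]^d$. So in every dimension the lower limit of the first term is at least $c\Lambda^{-1/2}$. It suffices to choose $\Lambda$ large.
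\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_fluct}]
We may again assume that $X_0$ is deterministic. We use the pair $(z,\tau)$ of case (b), for which $\K_0\lesssim n|X_0-\zeta_0|_{H^{-1}}^2+\omega$. Let $g_s=\pi_NG_s^t$. Since $d\xi=-(AW+f)\,ds+\sqrt{2A}\,dB$ and $W=V+\varphi''(z)\xi$,
\begin{equation}\label{e_duhamel}
\xi_t\cdot g_t-\xi_0\cdot g_0-\sqrt n\,\mathcal M_t^N(G)=\int_0^t\Big(\xi\cdot\big(\dot g-\varphi''(z)Ag\big)-f\cdot g\Big)ds-\mathcal I,
\end{equation}
where $\mathcal I=\int_0^tAg\cdot V\,ds$.

By Taylor's formula and the equation for $G^t_s$,
\[
|\dot g-\varphi''(z)Ag|_{L^\infty}\lesssim N^{-2},\qquad\xi_s\cdot g_s=\sqrt n\,Y_s^N(G_s^t)+O(nN^{-2}).
\]
Lemma~\ref{l_quad} gives $\E|\xi|^2\lesssim n+H$, and~\eqref{e_f_smooth} gives $|f\cdot g|\lesssim nN^{-2}\le\omega$. By~\eqref{e_micro2}, the integral in~\eqref{e_duhamel} therefore has $L^1(\PP)$ norm at most $C\K_0$.

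To bound $\mathcal I$ we apply Proposition~\ref{p_BG} under $\Q$ with the bounded vector $b=Ag_s$. With~\eqref{e_micro2} this yields
\[
|\E_\Q\mathcal I|\lesssim\int_0^t\Big(m+H+\tau D+\frac\Theta\tau\Big)ds\lesssim\K_0+h+\ell_N\omega .
\]
Here we used~\eqref{e_traces}, which gives $\Theta/\tau\lesssim\tau^{-1/2}$ for $d=1$ and $\Theta/\tau\lesssim\min\{n,\omega/\tau\}$ for $d\ge2$. We choose $\Omega=\{\mathcal I>0\}$ and $\Omega=\{\mathcal I<0\}$ in turn. Since $h\,\PP(\Omega)\le1$, we get $\E|\mathcal I|\lesssim\K_0+\ell_N\omega$. Dividing~\eqref{e_duhamel} by $\sqrt n$ completes the proof.
\end{proof}

\section{Auxiliary results}\label{s_aux}

\subsection{Proof of the static estimates of Section~\ref{s_micro}}

Each $\mu_\lambda$ is a bounded perturbation of a standard Gaussian. By the Holley--Stroock principle~\cite{HS} and tensorization, $\nu$ satisfies an LSI with a constant independent of $N$ and $z$. By~\cite{OV} it also satisfies Talagrand's inequality. That is, for probability densities $\tilde\rho$ on $\R^n$,
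\begin{equation}\label{e_LSI}
\mathcal W_2^2(\tilde\rho,\nu)\lesssim\Ent(\tilde\rho|\nu)\lesssim\int|\nabla\log\tilde\rho+W|^2\tilde\rho,
\end{equation}
where $\mathcal W_2$ is the Euclidean Wasserstein distance.

We also use integration by parts. If $F:X_N\to X_N$ is $C^1$, and $F$ and $\nabla F$ grow at most linearly, then
\begin{equation}\label{e_ibp}
\E[F\cdot u]=\E[F\cdot W-\Div F].
\end{equation}
If $F=L\tilde F$, where $\tilde F:\R^n\to\R^n$ and $L$ is a symmetric matrix that vanishes on constants, then $\Div F=\tr(L\nabla\tilde F)$.

\begin{proof}[Proof of Lemma~\ref{l_quad}]
Let $\phi_0$ be a constant unit vector, and let $\gamma$ be a standard normal variable independent of $x$. Let $\tilde\rho$ be the density of $x+\gamma\phi_0$ on $\R^n$. Then $\int\tilde\rho\log\tilde\rho\le\int\rho\log\rho$, and $\E U(x+\gamma\phi_0)\le\E U(x)+\frac12\sup|\psi''|$. Hence $0\le\Ent(\tilde\rho|\nu)\le H-1$, and~\eqref{e_LSI} provides the coupling. The coordinates of $F(y)$ are independent and centered, with bounded variances. Therefore
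\[
\E|LF(x)|^2\le2\E|LF(y)|^2+C\|L\|^2\E|x-y|^2\lesssim\|L\|_{\HS}^2+\|L\|^2H.\qedhere
\]
\end{proof}

\begin{lemma}[Stein kernel]\label{l_stein}
The function
\[
w(x,\lambda)=e^{\psi(x)-\lambda x}\int_x^\infty(y-p'(\lambda))\,e^{\lambda y-\psi(y)}dy
\]
is $C^1$ on $\R^2$ and satisfies $|w|+|\partial_xw|+|\partial_\lambda w|\lesssim1$, as well as
\begin{equation}\label{e_stein}
(\psi'(x)-\lambda)w-\partial_xw=x-p'(\lambda),\qquad\int w(\cdot,\lambda)\,d\mu_\lambda=p''(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The identities follow by differentiation and by Fubini's theorem. Write $y-p'(\lambda)=\psi'(y)-\lambda+\chi(y,\lambda)$, where $\chi=\lambda-p'(\lambda)-\delta\psi'(y)$. By~\eqref{e_p}, $\chi$ and its first derivatives are bounded. We have
\[
w=1+\int_0^\infty\chi(x+s,\lambda)\exp\Big(-(x-\lambda)s-\frac{s^2}2-\delta\psi(x+s)+\delta\psi(x)\Big)ds .
\]
For $x\ge\lambda$, the integrand and its derivatives in $x$ and $\lambda$ are bounded by $C(1+|s|)e^{-s^2/2}$. Since $\int\chi\,d\mu_\lambda=0$, we may replace $\int_0^\infty$ by $-\int_{-\infty}^0$. This gives the same bound for $x\le\lambda$.
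\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_BG}]
Let $g_i(x_i)=1-\varphi''(z_i)w(x_i,\lambda_i)$. By Lemma~\ref{l_stein},
\[
W_ig_i-g_i'=V_i,\qquad\int g_i\,d\mu_{\lambda_i}=0,\qquad|g_i'|\lesssim1 .
\]
We put $F=\diag(b)g$ and apply~\eqref{e_ibp} to $(1-S)F$. This gives
\[
\E[b\cdot V]=\E[(1-S)F\cdot u]+\E[S^{1/2}F\cdot S^{1/2}W]-\sum_iS_{ii}b_i\E g_i' .
\]
A translation-invariant matrix $L$ satisfies $\|L\diag(b)\|_{\HS}=\|L\|_{\HS}|b|_{L^2}$. So Lemmas~\ref{l_A} and~\ref{l_quad} yield
\begin{gather*}
\E|A^{-1/2}(1-S)F|^2\lesssim\Theta|b|_{L^2}^2+\tau[b]^2H,\\
\E|S^{1/2}F|^2\lesssim[b]^2(m+H),\qquad\E|S^{1/2}W|^2\lesssim m+H .
\end{gather*}
The first two terms are now estimated by the Cauchy--Schwarz inequality. The last term is at most $Cm|b|_{L^2}$ in absolute value, because $S_{ii}=n^{-1}\tr S$.
\end{proof}

For Proposition~\ref{p_coercive} we introduce blocks. Let $M=\min\{N,\lceil\tau^{-1/2}\rceil\}$. Split each coordinate direction into $M$ intervals of length at most $\lceil N/M\rceil$. Let $P$ be the orthogonal projection onto the vectors that are constant on the resulting $M^d\lesssim m$ boxes. The discrete Poincar\'e inequality on the boxes gives
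\begin{equation}\label{e_poinc}
|(1-P)x|^2\lesssim\tau\,x\cdot Ax\qquad(x\in\R^n).
\end{equation}
If $M=N$, this is trivial because $P=1$. We need two lemmas.

\begin{lemma}[One-block estimate]\label{l_block}
We have
\[
\E[P\xi\cdot W]\ge c\,\E|PW|^2-C(m+\tau D).
\]
\end{lemma}

\begin{proof}
Fix a box $I$ with $K$ sites. Let $L$ be the orthogonal projection onto the vectors that are supported in $I$ and have sum zero. Define
\[
\sigma=\frac1K\sum_{i\in I}W_i,\qquad\Xi=\frac1K\sum_{i\in I}\big(x_i-p'(\lambda_i+\sigma)\big).
\]
Thus $\sigma$ is the empirical shift of the chemical potential, and $\Xi$ measures how badly it predicts the mean spin. We have $|\nabla\sigma|+|\nabla\Xi|\lesssim K^{-1/2}$.

Let $\mathbf w$ be the vector with entries $w(x_i,\lambda_i+\sigma)$ for $i\in I$ and zero elsewhere. Define $\mathbf w_x$ and $\mathbf w_\lambda$ in the same way from $\partial_xw$ and $\partial_\lambda w$. All three have length at most $C\sqrt K$. By~\eqref{e_stein},
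\begin{align*}
L\mathbf w\cdot W&=\sum_{i\in I}\mathbf w_i\big(\psi'(x_i)-\lambda_i-\sigma\big)=K\Xi+\sum_{i\in I}(\mathbf w_x)_i,\\
\Div(L\mathbf w)&=\Big(1-\frac1K\Big)\sum_{i\in I}(\mathbf w_x)_i+\nabla\sigma\cdot L\mathbf w_\lambda .
\end{align*}
The difference of these two expressions is $K\Xi+O(1)$. Also $\nabla\Xi\cdot L\mathbf w=O(1)$. Applying~\eqref{e_ibp} to $F=\Xi\,L\mathbf w$, we get
\[
K\,\E\Xi^2\lesssim1+\E|\Xi|+\sqrt K\,\E\big[|\Xi|\,|Lu|\big].
\]
Young's inequality then gives $K\,\E\Xi^2\lesssim1+\E|Lu|^2$.

The average of $\xi$ over $I$ is $\bar\xi=\Xi+K^{-1}\sum_{i\in I}(p'(\lambda_i+\sigma)-p'(\lambda_i))$. Since $p''\ge c$, we have $\bar\xi\sigma\ge\frac c2\sigma^2-C\Xi^2$. We multiply by $K$ and sum over the boxes. The terms $|Lu|^2$ add up to $|(1-P)u|^2$, so~\eqref{e_poinc} finishes the proof.
\end{proof}

\begin{lemma}[Defective LSI]\label{l_dLSI}
We have $H\lesssim\E|PW|^2+m+\tau D$.
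\end{lemma}

\begin{proof}
For $\delta\in(0,1]$ let $\Pi=\mathbf 1_{\{\tau A\le\delta\}}$. The range of $\Pi$ contains the constants and has dimension at most $Cm$. All implicit constants in this proof are independent of $\delta$. Let $\gamma$ be a standard Gaussian vector in the range of $\Pi$, independent of $x$. Let $\tilde\rho$ be the density of $\tilde x=x+\gamma$ on $\R^n$. Then $\nabla\log\tilde\rho(\tilde x)=\E[(1-\Pi)\nabla\log\rho(x)-\gamma\,|\,\tilde x]$, and so
\[
\nabla\log\tilde\rho(\tilde x)+W(\tilde x)=\E\big[(1-\Pi)u(x)+\Pi W(x)-\gamma+W(\tilde x)-W(x)\,\big|\,\tilde x\big].
\]
Since $W$ is Lipschitz,~\eqref{e_LSI} implies
\begin{equation}\label{e_tilde}
\Ent(\tilde\rho|\nu)\lesssim\delta^{-1}\tau D+\E|\Pi W|^2+m .
\end{equation}

Next we compare $\Ent(\tilde\rho|\nu)$ with $H$. Taylor's formula gives $|\E U(\tilde x)-\E U(x)|\lesssim m$. Let $\phi_k$ be orthonormal eigenvectors of $A$ with $0<\tau\alpha_k\le\delta$, and put $J_k=\E(\phi_k\cdot\nabla\log\rho)^2$. Let $\gamma'$ be the component of $\gamma$ in $X_N$. The Fisher information of $x+\sqrt s\,\gamma'$ in the direction $\phi_k$ is at most $\min\{J_k,1/s\}$. By de Bruijn's identity,
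\begin{align*}
\int\rho\log\rho-\int\tilde\rho\log\tilde\rho&\le\frac12\log(2\pi e)+\frac12\sum_k\int_0^1\min\{J_k,1/s\}\,ds\\
&\le C+\sum_k\Big(1+\log\frac1{\tau\alpha_k}+\tau\alpha_kJ_k\Big).
\end{align*}
We have $\sum_k\tau\alpha_kJ_k\le2\tau D+2\E|\Pi W|^2$. Together with~\eqref{e_traces} and~\eqref{e_tilde}, this gives
\[
H\lesssim\delta^{-1}\tau D+\E|\Pi W|^2+m .
\]
Finally, $\|\Pi(1-P)\|^2\lesssim\delta$ by~\eqref{e_poinc}, and $\|\Pi(1-P)\|_{\HS}^2\lesssim m$. Lemma~\ref{l_quad} thus yields $\E|\Pi W|^2\lesssim\E|PW|^2+m+\delta H$. For a small enough $\delta$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_coercive}]
By~\eqref{e_ibp} and Lemmas~\ref{l_block} and~\ref{l_dLSI},
\[
\E[P\xi\cdot u]=\E[P\xi\cdot W]-(M^d-1)\ge cH-C(m+\tau D).
\]
It remains to replace $P$ by $S$. Consider
\[
L=A^{-1/2}(S-P)=SA^{-1/2}(1-P)-A^{-1/2}(1-S)P .
\]
By~\eqref{e_poinc} and~\eqref{e_S}, both $A^{-1/2}(1-P)$ and $A^{-1/2}(1-S)$ have norm at most $C\sqrt\tau$. Moreover $\|S\|_{\HS}^2+\|P\|_{\HS}^2\lesssim m$. Hence $\|L\|^2\lesssim\tau$ and $\|L\|_{\HS}^2\lesssim\tau m$. By Lemma~\ref{l_quad},
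\[
|\E[(S-P)\xi\cdot u]|\le\sqrt D\,(\E|L\xi|^2)^{1/2}\lesssim\sqrt{\tau D}\,\sqrt{m+H}.
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l_evol}}

We use two known facts. The first is F\"ollmer's representation~\cite{Fo,Leh}. If $\Q$ has finite entropy relative to the Wiener measure, then there is an adapted process $v$ such that $\tilde B=B-\int_0^\cdot v\,ds$ is a $\Q$-Brownian motion and $\E_\Q\int_0^\infty|v|^2ds=2\Ent(\Q|\PP)$. In our case $\Ent(\Q|\PP)=h$. Thus, under $\Q$,
\[
dX=\mathfrak b\,dt+\sqrt{2A}\,d\tilde B,\qquad\mathfrak b=-A\psi'(X)+\sqrt{2A}\,v .
\]
Since $d\Q/d\PP$ is bounded, $\E_\Q\int_0^T|\mathfrak b|^2dt<\infty$ for every $T$.

The second fact is the entropy balance for an It\^o process with square integrable drift and constant non-degenerate noise; recall that $A$ is positive definite on $X_N$. By Girsanov's theorem, the entropy of $\rho_t$ relative to the Gaussian $\mathcal N(X_0,2tA)$ is bounded for $t\le T$. Hence $\int\rho_t\log\rho_t$ is finite for $t>0$, and it is $O(|\log t|)$ as $t\to0$ for fixed $N$. This gives $tH(t)\to0$. The Fisher information is then locally integrable on $(0,\infty)$, see~\cite{Fo} or~\cite[Section~7.4]{BKRS}. By the chain rule~\cite[Chapter~10]{AGS}, the entropy is locally absolutely continuous there, with
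\[
\frac d{dt}\int\rho_t\log\rho_t=\E\big[\nabla\log\rho\cdot(\mathfrak b-A\nabla\log\rho)\big].
\]

We have $\partial_tU=-\dot\lambda\cdot\xi=-\dot z\cdot\varphi''(z)\xi$. It\^o's formula and an integration by parts give
\[
\frac d{dt}\E U=\E\big[W\cdot(\mathfrak b-A\nabla\log\rho)\big]-\E[\dot z\cdot\varphi''(z)\xi].
\]
Now $\mathfrak b-A\nabla\log\rho=-Au+\dot z+A^{1/2}\beta$, and $\E[\dot z\cdot u]=\E[\dot z\cdot W]$ by~\eqref{e_ibp}. Adding the two displays proves~\eqref{e_dH}.

For~\eqref{e_dE} we apply It\^o's formula to $d\xi=(-AW+A^{1/2}\beta)\,dt+\sqrt{2A}\,d\tilde B$ and use $\dot S=-\dot\tau AS$. This gives
\[
\dot{\mathcal E}=-\E[S\xi\cdot W]+\tr(S|_{X_N})-\tfrac12\dot\tau\,\E[\xi\cdot S\xi]+\E[A^{-1/2}S\xi\cdot\beta].
\]
By~\eqref{e_ibp}, the first two terms add up to $-\E[S\xi\cdot u]$. \qed

\subsection{Properties of the lattice Laplacian}\label{s_aux_A}

\begin{proof}[Proof of Lemma~\ref{l_A}]
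The eigenvalues of $A$ are
\[
\alpha_k=4N^2\sum_l\sin^2(\pi k_l/N)\simeq|k|^2,\qquad k\in\mathbb Z^d\cap(-N/2,N/2]^d .
\]
This gives the last two claims in~\eqref{e_norms}. The step function of the $k$-th lattice mode has its Fourier support in $k+N\mathbb Z^d$, where $k$ is a shortest element. At least the fraction $(2/\pi)^{2d}$ of its squared $L^2$ norm is carried by $k$. This proves the first claim.

For $0<s\le1$, the number of $k\ne0$ with $\tau\alpha_k\le s$ is at most
\[
C\min\{(s/\tau)^{d/2},N^{d-1}(s/\tau)^{1/2}\}\le Cm\sqrt s .
\]
Taking $s=1$, and also integrating against $ds/s$, we bound the sum in~\eqref{e_traces}. Comparison with integrals gives $\tr S\lesssim\tau^{-d/2}$ and
\[
\tr S\le\frac\Theta\tau\le N^{d-1}\sum_{j\in\mathbb Z}\frac1{1+c\tau j^2}\lesssim N^{d-1}\tau^{-1/2}.
\]
Clearly $\Theta\le n\tau$ and $\Theta\le\tau+\tr A^{-1}$. This proves~\eqref{e_traces}.

The inequalities~\eqref{e_S} follow from $e^{-s}\le1/(1+s)$ and $(1-e^{-s})/s\le2/(1+s)$. In~\eqref{e_b}, the lower bound follows by applying the transpose of $(1+\tau A)^{-1/2}\diag(b)$ to a constant vector. The upper bounds follow from $\|(1+\tau A)^{-1/2}\|=1$ and from $\|\cdot\|\le\|\cdot\|_{\HS}$.
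\end{proof}

\end{document}
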